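\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand{\da}{\dagger}
\newcommand{\Hmu}{H^{\mu}}
\newcommand{\STab}{\mathrm{STab}}
\newcommand{\SSTab}{\mathrm{SSTab}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tw}{\tilde{w}}

\title{Cell representations of parabolic Hecke algebras at $q=0$\\
and applications to Schur--Weyl duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
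Guilhot and Poulain d'Andecy determined which Kazhdan--Lusztig cell
representations of type A survive the projection by a parabolic
$q$-symmetriser, and deduced the classification of the irreducible
representations of parabolic Hecke algebras. We give a short proof of their
theorem: in either Kazhdan--Lusztig basis, the matrix of the symmetriser becomes
diagonal at $q=0$, so its rank can be read off. The same observation gives the
two Kazhdan--Lusztig bases of the parabolic algebra and their cells. We then turn
to the kernel of the Schur--Weyl duality. Two short arguments replace the
case-by-case calculations on the two proposed generators, and show in all cases
that these elements are equal and generate the kernel, as was conjectured.
\end{abstract}

\section{Introduction}

Let $H$ be the Hecke algebra of the symmetric group $S_n$, let
$\mu=(\mu_1,\dots,\mu_d)$ be a composition of $n$, and let $e\in H$ be the
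$q$-symmetriser of the Young subgroup $S_\mu$. The parabolic Hecke algebra
$\Hmu=eHe$ goes back to \cite{CIK71,Cur85}. Under the name of fused Hecke
algebra, it was shown in \cite{CP23} to surject onto the centraliser of
$U_q(gl_N)$ in a tensor product of $q$-symmetric powers.

Guilhot and Poulain d'Andecy \cite{GP26} studied $\Hmu$ through the two
Kazhdan--Lusztig bases $\{C_w\}$ and $\{C^\da_w\}$ of $H$. A left cell $\Gamma$
of shape $\lambda$ carries one representation for each basis, $V_\Gamma$ and
$V^\da_\Gamma$. Their main theorem \cite[Theorem 5.9]{GP26} is
\begin{equation}\label{main}
e(V_\Gamma)\neq0\ \Leftrightarrow\ \lambda^t\geq\mu^{ord}\,,\qquad\qquad
e(V^\da_\Gamma)\neq0\ \Leftrightarrow\ \lambda\geq\mu^{ord}\,,
\end{equation}
where $\mu^{ord}$ is the decreasing rearrangement of $\mu$ and $\geq$ is the
dominance order. It yields the classification of the irreducible representations
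of $\Hmu$ in the semisimple case.

The proof in \cite{GP26} treats the two bases separately. The first equivalence
uses the theorem identifying the two-sided cell order with the dominance order.
The second uses a basis of $e(V^\da_\Gamma)$, obtained from a basis of $eH$. The
earlier proof of the classification in \cite{CP23} analyses seminormal
representations of skew shapes. One can also reach (\ref{main}) by identifying
cell representations with Specht modules and invoking Young's rule.

None of these tools is needed. In both bases, the matrix of each element $qT_s$
is polynomial in $q$ and is diagonal at $q=0$. Hence the matrix of $e$ is also
diagonal at $q=0$. The trace of an idempotent is its rank, which is a constant,
so it can be computed at $q=0$, where it counts semistandard tableaux.

\paragraph{Content of the paper.} We work in type A and use no result of
\cite{GP26}.
\begin{itemize}
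\item We prove (\ref{main}) for both bases at once, together with the exact ranks
(Theorem \ref{theo-main}). From Kazhdan--Lusztig theory we take only the
multiplication rule and the description of left cells by the Robinson--Schensted
correspondence.
\item From the same lemma we recover the two bases of $\Hmu$ and their cells, and
then the linear basis of the kernel $I^\mu_N$ of the Schur--Weyl duality
(Propositions \ref{prop-bases}, \ref{prop-cells} and \ref{prop-kernel}).
\item For $d=N+1$, two elements $X^\mu_N$ and $Y^\mu_N$ were proposed, in
\cite{CP23} and \cite{GP26} respectively, as generators of $I^\mu_N$. The
conjecture that they coincide and generate is proved in \cite{GP26} for $N\leq2$
and for $\mu=(\mu_1,1,\dots,1)$, using braid calculations and the generation
results of \cite{CP23}. We prove it for all $N$ and $\mu$ (Theorem
\ref{theo-gen}). The equality comes from a leading term, and the generation from
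a dimension count.
\end{itemize}

Several ingredients have a history. Descent sets govern the Hecke algebra at
$q=0$ \cite{Nor79}, and it is a familiar idea to read characters or parabolic
multiplicities from the descents in a cell, see for example
\cite{FJMN18,Roi97}. The first basis of $\Hmu$ is due to Curtis \cite{Cur85}, and
cells for the corresponding basis of $q$-Schur algebras were studied by Du
\cite{Du96}. For $H$ itself, the Kazhdan--Lusztig description of the kernel can
be found in \cite{RSS12}. The equality $X^\mu_N=Y^\mu_N$ is analogous to the
stability of the dual canonical basis under multiplication by the quantum
determinant \cite{Zha05}, which we do not use.

\paragraph{Organisation.} Section \ref{sec-prel} fixes the notations and states
the classical results that we use. The proof of (\ref{main}) is Section
\ref{subsec-main}, and the bases and cells follow in Section \ref{subsec-cells}.
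Section \ref{sec-SW} deals with the Schur--Weyl duality.

\section{Preliminaries and notations}\label{sec-prel}

\subsection{Hecke algebras and parabolic Hecke algebras}

Let $S=\{s_1,\dots,s_{n-1}\}$ be the set of simple transpositions of $S_n$. We
write $\ell$ for the length, $\leq$ for the Bruhat order, and $\cL(w),\cR(w)$ for
the left and right descent sets. Permutations are composed from right to left.

The composition $\mu$ has positive parts and cuts $\{1,\dots,n\}$ into
consecutive \emph{blocks} $B_1,\dots,B_d$ of sizes $\mu_1,\dots,\mu_d$. The
subgroup $S_\mu$ preserving each block is generated by a subset $J\subset S$. We
put $\Pi(q)=\sum_{x\in S_\mu}q^{2\ell(x)}$ and work over the ring
$A=\mathbb{Z}[q,q^{-1},\Pi(q)^{-1}]$. The rank of an $A$-module is its dimension
after extension of scalars to $\mathbb{Q}(q)$.

The Hecke algebra $H$ has an $A$-basis $\{T_w\}_{w\in S_n}$, with
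$T_xT_y=T_{xy}$ if $\ell(xy)=\ell(x)+\ell(y)$, and $(T_s-q)(T_s+q^{-1})=0$ for
$s\in S$. We abbreviate $T_{s_i}$ to $T_i$. The element
\begin{equation}\label{def-e}
e=\frac{1}{\Pi(q)}\sum_{x\in S_\mu}q^{\ell(x)}T_x
\end{equation}
is an idempotent with $T_se=eT_s=qe$ for $s\in J$, and we set $\Hmu=eHe$.

In the \emph{semisimple situation}, the scalars are extended to $\mathbb{C}(q)$,
or $q$ is specialised to a non-zero complex number such that $q^2$ is not a root
of unity of order between $2$ and $n$. The irreducible representations of $H$ are
then denoted $V_\lambda$, $\lambda\vdash n$, with the usual labelling.

\subsection{Kazhdan--Lusztig bases and cells}

\paragraph{The two bases.} We follow the conventions of \cite{GP26}. The element
$C_w$ is the bar-invariant element of
$T_w+\sum_{x<w}q^{-1}\mathbb{Z}[q^{-1}]T_x$, and $C^\da_w$ is its image under the
ring involution $T_s\mapsto-T_s$, $q\mapsto q^{-1}$. The multiplication rule
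(\cite{KL79}, \cite[Theorem 6.6]{Lus03}) is
\begin{equation}\label{rule}
\begin{array}{lll}
T_sC_w=qC_w\,, & T_sC^\da_w=-q^{-1}C^\da_w & \text{if }s\in\cL(w),\\[0.5em]
T_sC_w=-q^{-1}C_w+\sum_y m^s_{y,w}C_y\,,\quad &
T_sC^\da_w=qC^\da_w-\sum_y m^s_{y,w}C^\da_y\quad & \text{if }s\notin\cL(w),
\end{array}
\end{equation}
for some integers $m^s_{y,w}$, and similarly on the right. For a left cell
$\Gamma$, the representations $V_\Gamma$ and $V^\da_\Gamma$ have bases indexed by
$\Gamma$. The action is given by (\ref{rule}), with the terms $y\notin\Gamma$
omitted.

\paragraph{Cells and tableaux.} The Robinson--Schensted correspondence sends $w$
to a pair $(P(w),Q(w))$ of standard tableaux of the same shape $sh(w)$. We call
$s_i$ a descent of a standard tableau if $i+1$ lies in a lower row than $i$.
Transposing a tableau replaces its descent set by the complement. We have
\cite{KL79,BB05}:
\begin{itemize}
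\item[(K1)] The left cells are the fibres of $Q$ and the right cells are the
fibres of $P$. The descent sets of $P(w)$ and $Q(w)$ are $\cL(w)$ and $\cR(w)$
respectively.
\end{itemize}
The next three facts are not used for (\ref{main}), only for the applications.
\begin{itemize}
\item[(K2)] For both bases, the two-sided cell order is given by
$y\preceq_{\mathcal{LR}}w\Leftrightarrow sh(y)\leq sh(w)$ \cite{Gec06}.
\item[(K3)] In the semisimple situation, $V_\Gamma\cong V_{\lambda^t}$ and
$V^\da_\Gamma\cong V_\lambda$ if $\Gamma$ has shape $\lambda$ \cite{Gec06,KL79}.
\item[(K4)] The structure constants of the basis $\{C_w\}$ lie in
$\mathbb{Z}_{\geq0}[q,q^{-1}]$, see \cite{EW14}.
\end{itemize}

\paragraph{Semistandard tableaux.} Let $\STab(\lambda)$ be the set of standard
tableaux of shape $\lambda$, and $\SSTab(\lambda,\mu)$ the set of semistandard
tableaux of shape $\lambda$ and weight $\mu$. A standard tableau has no descent
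in $J$ exactly when the letters of each block are placed strictly from left to
right. So replacing the letters of $B_i$ by $i$ gives the usual bijection
\begin{equation}\label{merge}
\{\mathbf{t}\in\STab(\lambda)\text{ with no descent in }J\}
\ \longleftrightarrow\ \SSTab(\lambda,\mu)\ .
\end{equation}

\section{Parabolic Hecke algebras in type A}

\subsection{Cell representations and classification}\label{subsec-main}

To treat the two bases together, we set
\[
b_w=C_w,\quad D(w)=S\setminus\cL(w)\qquad\text{or}\qquad
b_w=C^\da_w,\quad D(w)=\cL(w)\ .
\]

\begin{lemm}\label{lem-zero}
Let $E(q)$ be the matrix of $e$ in the basis $\{b_w\}$, acting on the left on $H$
or on a cell representation. Its entries have no pole at $q=0$, and $E(0)$ is
diagonal. The diagonal entry of $E(0)$ at $w$ is $1$ if $D(w)\cap J=\emptyset$,
and is $0$ otherwise.
\end{lemm}
\begin{proof}
By (\ref{rule}), the matrix of $qT_s$ has entries in $\mathbb{Z}[q]$. At $q=0$ it
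is diagonal, with entry $-1$ at $w$ if $s\in D(w)$ and $0$ otherwise. Now
$q^{\ell(x)}T_x$ is the product of the elements $qT_s$ along a reduced expression
of $x$, and $\Pi(0)=1$. By (\ref{def-e}), $E(0)$ is therefore defined and
diagonal, with entry
\[
\sum_{x\in\langle D(w)\cap J\rangle}(-1)^{\ell(x)}
\]
at $w$. This sum is $1$ if $D(w)\cap J$ is empty. Otherwise it is the sum of a
non-trivial character over a finite group, so it is $0$.
\end{proof}

\begin{exam}
Take $\mu=(2,1)$ and $\Gamma=\{s_1,s_2s_1\}$, so that $e=(1+qT_1)/(1+q^2)$. The
matrices of $e$ on $V_\Gamma$ and $V^\da_\Gamma$ are respectively
\[
\begin{pmatrix}1&\frac{q}{1+q^2}\\0&0\end{pmatrix}\qquad\text{and}\qquad
\begin{pmatrix}0&\frac{-q}{1+q^2}\\0&1\end{pmatrix}.
\]
\end{exam}

The following criterion is classical. We include a proof for completeness.

\begin{lemm}\label{lem-kostka}
The set $\SSTab(\lambda,\mu)$ is non-empty if and only if $\lambda\geq\mu^{ord}$.
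\end{lemm}
\begin{proof}
The inequality means that, for all $k$, any $k$ parts of $\mu$ have sum at most
$\lambda_1+\dots+\lambda_k$. It is necessary, since $k$ given letters fill at
most $k$ boxes in each column.

For the converse we use induction on $d$. Choose $r$ with
$\lambda_r\geq\mu_d>\lambda_{r+1}$, and form $\nu$ from $\lambda$ by replacing
the two parts $\lambda_r,\lambda_{r+1}$ by the single part
$\lambda_r+\lambda_{r+1}-\mu_d$. The sum $\nu_1+\dots+\nu_k$ equals
$\lambda_1+\dots+\lambda_k$ if $k<r$, and $\lambda_1+\dots+\lambda_{k+1}-\mu_d$
if $k\geq r$. So the inequality holds for $\nu$ and $(\mu_1,\dots,\mu_{d-1})$,
and there is a semistandard tableau with this shape and weight. Since
$\lambda_{i+1}\leq\nu_i\leq\lambda_i$ for all $i$, the boxes of $\lambda/\nu$ lie
in distinct columns, and we fill them with the letter $d$.
\end{proof}

\begin{theo}\label{theo-main}
Let $\Gamma$ be a left cell of $S_n$ of shape $\lambda$. Then
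\[
\operatorname{rank}e(V_\Gamma)=|\SSTab(\lambda^t,\mu)|\qquad\text{and}\qquad
\operatorname{rank}e(V^\da_\Gamma)=|\SSTab(\lambda,\mu)|\ .
\]
In particular, the equivalences (\ref{main}) hold.
\end{theo}
\begin{proof}
Since $E(q)$ is idempotent, its trace equals its rank. This trace is thus a
constant function of $q$, and we evaluate it at $q=0$. By Lemma \ref{lem-zero},
it is the number of $w\in\Gamma$ such that $D(w)\cap J=\emptyset$.

By (K1), the map $w\mapsto P(w)$ is a bijection from $\Gamma$ to
$\STab(\lambda)$. Moreover $D(w)$ is the descent set of $P(w)^t$ for the first
basis, and of $P(w)$ for the second. The two formulas follow from (\ref{merge}).
A submodule of a free $A$-module is zero exactly when its rank is zero, so Lemma
\ref{lem-kostka} gives (\ref{main}).
\end{proof}

\paragraph{The semisimple situation.} The trace of $e$ keeps the same value under
every specialisation $A\to\mathbb{C}$, so the theorem also holds after
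specialisation. The irreducible representations of $eHe$ are the non-zero spaces
$e(V)$ with $V$ irreducible, without repetition \cite[\S6.2]{Gre80}. With (K3),
we recover the classification of \cite{CP23,GP26}.

\begin{coro}
In the semisimple situation, the spaces $e(V_\lambda)$ with
$\lambda\geq\mu^{ord}$ form a complete set of pairwise non-isomorphic irreducible
representations of $\Hmu$, and $\dim e(V_\lambda)=|\SSTab(\lambda,\mu)|$.
\end{coro}

\subsection{The two bases of $\Hmu$ and their cells}\label{subsec-cells}

The maximal-length and minimal-length representatives of
$S_\mu\backslash S_n/S_\mu$ form the sets
\[
\widetilde{X}_{JJ}=\{w\ :\ J\subset\cL(w)\cap\cR(w)\}\,,\qquad
X_{JJ}=\{w\ :\ J\cap\cL(w)=J\cap\cR(w)=\emptyset\}\ .
\]
We put $\cX=\widetilde{X}_{JJ}$ if $b_w=C_w$, and $\cX=X_{JJ}$ if $b_w=C^\da_w$.
From (\ref{rule}), we have
\begin{equation}\label{absorb}
eC_we=C_w\ \text{ if }w\in\widetilde{X}_{JJ}\,,\qquad\qquad
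eC^\da_we=0\ \text{ if }w\notin X_{JJ}\ .
\end{equation}
Indeed, in the second case some $T_s$ acts by $q$ on $e$ and by $-q^{-1}$ on the
adjacent side of $C^\da_w$.

\begin{prop}\label{prop-bases}
In both cases, $\{eb_we\}_{w\in\cX}$ is an $A$-basis of $\Hmu$.
\end{prop}
\begin{proof}
By Lemma \ref{lem-zero} and its right-handed version, the matrix of the
projection $h\mapsto ehe$ of $H$ is diagonal at $q=0$, with entries $1$ on $\cX$
and $0$ elsewhere. So its columns indexed by $\cX$ are linearly independent and,
taking the trace, $\Hmu$ has rank $|\cX|$. For the second basis, these columns
span $\Hmu$ by (\ref{absorb}). For the first, they span a direct summand of $H$
which is contained in $\Hmu$ and has the same rank, hence is equal to $\Hmu$.
\end{proof}

Each of these bases defines orders and cells on $\cX$, that is, on the double
cosets. The two RSK correspondences of \cite{GP26} are obtained by applying
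(\ref{merge}) to $(P(w)^t,Q(w)^t)$ for $w\in\widetilde{X}_{JJ}$, and to
$(P(w),Q(w))$ for $w\in X_{JJ}$. As (\ref{merge}) is a bijection, the description
of the cells by these correspondences takes the following form.

\begin{prop}\label{prop-cells}
Let $y,w\in\cX$.
\begin{itemize}
\item They lie in the same left, right or two-sided cell of $\Hmu$ if and only
if, respectively, $Q(y)=Q(w)$, $P(y)=P(w)$ or $sh(y)=sh(w)$.
\item If $y\preceq_{\mathcal{LR}}w$ in $\Hmu$ then $sh(y)\leq sh(w)$. For the
first basis, the converse holds.
\end{itemize}
\end{prop}
\begin{proof}
For $h\in\Hmu$ we have $h\cdot eb_we=e(hb_w)e$. So (\ref{absorb}) gives, for both
bases,
\begin{equation}\label{coeff}
\text{coefficient of $eb_ye$ in $h\cdot eb_we$}\ =\
\text{coefficient of $b_y$ in $hb_w$}\,,
\end{equation}
and similarly on the right. Thus each order relation in $\Hmu$ implies the same
relation in $H$, and all the direct implications follow from (K1) and (K2).

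Suppose that $Q(y)=Q(w)$. As in \cite{GP26}, we use the irreducibility over
$\mathbb{C}(q)$ of the cell representation of $H$ containing $b_y$ and $b_w$. By
Lemma \ref{lem-zero}, the diagonal entries of $E(q)$ at $w$ and at $y$ are
non-zero. The first fact gives $eb_w\neq0$, so that $heb_w=b_y$ for some $h$. The
second shows that $b_y$ occurs in $eheb_w=eb_y$. By linearity, $b_y$ occurs in
$eT_xeb_w$ for some $x$, and (\ref{coeff}) gives $y\preceq_{\cL}w$ in $\Hmu$.
Exchanging $y$ and $w$ settles the left cells, and the right cells are symmetric.
If $sh(y)=sh(w)$, the permutation with tableaux $(P(y),Q(w))$ lies in $\cX$ and
links $y$ to $w$.

Finally, take the first basis and suppose that $sh(y)\leq sh(w)$. By (K4), no
cancellation occurs in products of basis elements. So (K2) provides two such
products $h,h'$ with $C_y$ occurring in $hC_wh'$. The element $e$ is proportional
to the basis element indexed by the longest element of $S_\mu$, and $eC_ye=C_y$.
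By (K4) again, $C_y$ occurs in $ehC_wh'e=(ehe)C_w(eh'e)$.
\end{proof}

\section{Application to Schur--Weyl duality}\label{sec-SW}

In this section we are in the semisimple situation. Let $V$ be the vector
representation of $U_q(gl_N)$, with $N\geq1$. The irreducible constituents of the
$H$-module $V^{\otimes n}$ are the $V_\lambda$ with at most $N$ rows
\cite{Jim86}. We denote by $I_N$ the annihilator of $V^{\otimes n}$ in $H$. The
algebra $\Hmu$ acts on
\[
e(V^{\otimes n})=S_q^{\mu_1}V\otimes\dots\otimes S_q^{\mu_d}V\,,
\]
and the kernel of this action is $I^\mu_N=\Hmu\cap I_N=eI_Ne$.

\subsection{A linear basis of the kernel}

Let $\cW$ be the set of $w\in X_{JJ}$ such that $sh(w)$ has more than $N$ rows.

\begin{prop}\label{prop-kernel}
The set $\{eC^\da_we\}_{w\in\cW}$ is a basis of $I^\mu_N$.
\end{prop}
\begin{proof}
By (K2), the elements $C^\da_w$ such that $sh(w)$ has more than $N$ rows span an
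ideal of $H$. By (K3), its constituents are the $V_\lambda$ with more than $N$
rows, and those of the quotient are the other $V_\lambda$. So this ideal is
$I_N$. We conclude with (\ref{absorb}) and Proposition \ref{prop-bases}.
\end{proof}

\subsection{A generator of the kernel}

As in the conjectures of \cite[\S6.3]{GP26}, we assume from now on that $d=N+1$.

\subsubsection{The two elements}

Let $S_d\subset S_n$ permute the first $d$ letters, and let $w_d$ be its longest
element. We put
\[
a=C^\da_{w_d}=\sum_{\sigma\in S_d}(-1)^{\ell(\sigma)}
q^{\ell(w_d)-\ell(\sigma)}T_\sigma\ .
\]
We have $T_ia=aT_i=-q^{-1}a$ for $i<d$, and $a\in I_N$ since $sh(w_d)$ has $d$
rows.

Let $\gamma\in S_n$ be the permutation which sends $i$ to $\min B_i$ for
$i\leq d$ and is increasing on $\{d+1,\dots,n\}$. Put $p_i=\max B_i$ for
$i\leq d/2$ and $p_i=\min B_i$ for $i>d/2$. Let $\tw$ be the involution which
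sends each $p_i$ to $p_{d+1-i}$ and fixes the other letters.

\begin{defi}[\cite{CP23,GP26}]
We set $X^\mu_N=eT_\gamma\,a\,T_\gamma^{-1}e$ and $Y^\mu_N=eC^\da_{\tw}e$.
\end{defi}

\begin{exam}
For $\mu=(2,2,2,2)$, we have $(p_1,p_2,p_3,p_4)=(2,4,5,7)$ and, in one-line
notation, $\gamma=13572468$ and $\tw=17354628$.
\end{exam}

The involution $\tw$ is increasing on each block, so it lies in $X_{JJ}$. Recall
Schensted's theorem: the first row and the first column of $sh(w)$ have the
lengths of a longest increasing and a longest decreasing subsequence of $w$
\cite{Sta99}. The positions $p_1,\dots,p_d$ give a decreasing subsequence of
$\tw$. The other positions, together with $p_{\lceil d/2\rceil}$, give an
increasing one. So $sh(\tw)$ is the hook $(n-N,1^N)$. There is only one
semistandard tableau of this shape and of weight $\mu$, so $\tw$ is the only
element of $X_{JJ}$ of this shape. This is how it is defined in \cite{GP26}.

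\subsubsection{Two lemmas}

For $w\in S_n$, let $M(w)$ be the $d\times d$ matrix with entries
$M(w)_{ij}=|w(B_i)\cap B_j|$. This gives the standard bijection between double
cosets and matrices of non-negative integers with row sums and column sums $\mu$.
Let $\Omega$ be the antidiagonal permutation matrix, and let
$\mu'=(\mu_1-1,\dots,\mu_d-1)$.

\begin{lemm}\label{lem-matrix}
The map $w\mapsto M(w)-\Omega$ is a bijection from $\cW$ to the set of matrices
of non-negative integers with row sums and column sums $\mu'$. Moreover, the only
$w\in\cW$ with $w\leq\tw$ is $\tw$.
\end{lemm}
\begin{proof}
If $w\in X_{JJ}$, then $w$ and $w^{-1}$ are increasing on each block. So a
decreasing subsequence of $w$ uses at most one position and one value from each
block. There is one of length $d$ exactly when $w(B_i)$ meets $B_{d+1-i}$ for all
$i$. With Schensted's theorem, this proves the first claim.

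For each $k$, the sum $\sum_{i\leq k<j}M(w)_{ij}$ counts the letters of
$B_1\cup\dots\cup B_k$ that $w$ sends outside this set. It is weakly increasing
for the Bruhat order \cite[Theorem 2.1.5]{BB05}. Now $M(\tw)-\Omega$ is diagonal.
So if $w\in\cW$ and $w\leq\tw$, the non-negative matrix $M(w)-\Omega$ vanishes
above the diagonal. Its row sums equal its column sums, so it is diagonal, and
$w=\tw$.
\end{proof}

Let $S'$ be the group of permutations of $\{d+1,\dots,n\}$. Its Hecke algebra
$H'\subset H$ commutes with $a$. We factor $X^\mu_N$ as
\[
X^\mu_N=uv\,,\qquad\text{where}\quad u=eT_\gamma a\quad\text{and}\quad
v=T_\gamma^{-1}e\ .
\]

\begin{lemm}\label{lem-factor}
We have $eHa=uH'$ and $I^\mu_N=uH'v$.
\end{lemm}
\begin{proof}
The space $eHa$ is spanned by the elements $eT_wa$ with $w$ minimal in
$S_\mu wS_d$. For such a $w$, we have $w(1)<\dots<w(d)$, and $w^{-1}$ is
increasing on each block.

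Suppose that $w(i)$ and $w(i+1)$ lie in the same block for some $i<d$. They are
then consecutive, so $T_wT_i=T_jT_w$ for some $s_j\in J$. This gives
$-q^{-1}eT_wa=q\,eT_wa$, whence $eT_wa=0$. If there is no such $i$, then
$w(i)=\min B_i$ for all $i\leq d$. In this case $w=\gamma x$ with $x\in S'$, the
lengths add, and $eT_wa=uT_x$. Hence $eHa=uH'$. The same argument, applied to the
elements $aT_w^{-1}e$, gives $aHe=H'av$.

By (\ref{rule}), if $s_1,\dots,s_{d-1}\in\cL(w)$ then $aC^\da_w=cC^\da_w$, where
$c=\sum_{\sigma\in S_d}q^{\ell(w_d)-2\ell(\sigma)}$ is non-zero in the semisimple
situation. In particular $a^2=ca$. Every left cell whose shape has at least $d$
rows contains such a $w$: take $P(w)$ with $1,\dots,d$ in its first column. So
$a$ is non-zero in every simple component of $I_N$, and $I_N=HaH$. Therefore
$I^\mu_N=(eHa)(aHe)=uH'v$.
\end{proof}

\subsubsection{Proof of the conjectures}

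\begin{theo}\label{theo-gen}
For every $N\geq1$ and every composition $\mu$ with $N+1$ parts, we have
$X^\mu_N=Y^\mu_N$. This element generates $I^\mu_N$, even as a left ideal.
\end{theo}
\begin{proof}
$\bullet$ \emph{Equality.} For all $x,y\in S_n$, we have
\begin{equation}\label{mikado}
T_xT_y^{-1}\ \in\ T_{xy^{-1}}+\operatorname{span}\{T_z\ :\ z<xy^{-1}\}\ .
\end{equation}
This is a known property of Mikado braids, going back to Dyer (see
\cite{DG17,Gob17}). To see it, note that $T_{sz}=T_s^{\pm1}T_z$ for any $s$ and
$z$. So $T_xT_y^{-1}$ is a product of factors $T_s^{\pm1}$ along a reduced
expression of $xy^{-1}$, and we expand it using $T_s^{-1}=T_s-(q-q^{-1})$.

Choose $x\in S_\mu$ such that $\delta=x\gamma$ satisfies $\delta(i)=p_i$ for all
$i\leq d$. Since $\gamma^{-1}$ is increasing on each block, we have
$T_\delta=T_xT_\gamma$. Since $\delta$ is increasing on $\{1,\dots,d\}$, we have
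$T_\delta T_\sigma=T_{\delta\sigma}$ for $\sigma\in S_d$. Hence
\[
X^\mu_N=eZe\,,\qquad\text{where}\quad Z=T_\delta\,a\,T_\delta^{-1}
=\sum_{\sigma\in S_d}(-1)^{\ell(\sigma)}q^{\ell(w_d)-\ell(\sigma)}\,
T_{\delta\sigma}T_\delta^{-1}\ .
\]
If $i<d$ and $\sigma(i)<\sigma(i+1)$, then $\delta\sigma s_i\delta^{-1}$ is
obtained from $\delta\sigma\delta^{-1}$ by exchanging the increasing pair of
values in positions $p_i<p_{i+1}$, so it is larger in the Bruhat order.
Iterating, we get $\delta\sigma\delta^{-1}<\delta w_d\delta^{-1}=\tw$ for all
$\sigma\neq w_d$.

By (\ref{mikado}), $Z$ is thus $(-1)^{\ell(w_d)}T_{\tw}$ plus terms lower than
$\tw$. The same is true of $C^\da_{\tw}$, because $\tw$ and $w_d$ are conjugate.
So $Z-C^\da_{\tw}$ is a combination of elements $C^\da_w$ with $w<\tw$, and
$X^\mu_N-Y^\mu_N$ is a combination of basis elements $eC^\da_we$ with $w<\tw$.
This difference lies in $I^\mu_N$, so by Proposition \ref{prop-kernel} only
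elements $w\in\cW$ can occur. By Lemma \ref{lem-matrix} there is none, and
$X^\mu_N=Y^\mu_N$.

\medskip
$\bullet$ \emph{Generation.} Let $e'\in H'$ be the $q$-symmetriser of the Young
subgroup $S_{\mu'}\subset S'$. The permutation $\gamma$ maps the $i$-th block of
this subgroup increasingly onto $B_i\setminus\{\min B_i\}$. So for each
$s_k\in S_{\mu'}$ we have $T_\gamma T_k=T_jT_\gamma$ with $s_j\in J$. It follows
that $ue'=u$ and $e'v=v$.

Consider $U=uH'e'=u(e'H'e')$. Its dimension is at most the number of double
cosets of $S_{\mu'}$ in $S'$. By Lemma \ref{lem-matrix}, this number is
$|\cW|=\dim I^\mu_N$. On the other hand $Uv=I^\mu_N$ by Lemma \ref{lem-factor}.
Therefore right multiplication by $v$ is injective on $U$.

Now let $h\in I^\mu_N$ satisfy $hX^\mu_N=0$. The element $hu$ lies in $eHa=uH'$
and equals $hue'$, so it lies in $U$. From $huv=0$ we get $hu=0$, and then
$hI^\mu_N=huH'v=0$. As an ideal of a semisimple algebra, $I^\mu_N$ has a unit, so
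$h=0$. Right multiplication by $X^\mu_N$ is thus injective on the
finite-dimensional space $I^\mu_N$, and $I^\mu_N=I^\mu_NX^\mu_N$.
\end{proof}

\begin{rema}
The appearance of $\mu'$ agrees with \cite{CP23}, where representation theory is
used to find an ideal of $\Hmu$ isomorphic to the parabolic Hecke algebra of
$\mu'$. The bar-invariance of $X^\mu_N$, proved diagrammatically in \cite{GP26},
was not needed above and now follows from that of $e$ and $C^\da_{\tw}$. We do
not address the further conjecture of \cite{CP23} that $X^\mu_N$ is central.
\end{rema}

\begin{thebibliography}{FJMN18}
\small

\bibitem[BB05]{BB05} A. Bj\"orner, F. Brenti, \emph{Combinatorics of Coxeter
groups}, Graduate Texts in Mathematics 231, Springer (2005).

\bibitem[CP23]{CP23} N. Cramp\'e, L. Poulain d'Andecy, \emph{Fused braids and
centralisers of tensor representations of $U_q(gl_N)$}, Algebr. Represent. Theory
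26 (2023), arXiv:2001.11372.

\bibitem[Cur85]{Cur85} C. W. Curtis, \emph{On Lusztig's isomorphism theorem for
Hecke algebras}, J. Algebra 92 (1985).

\bibitem[CIK71]{CIK71} C. W. Curtis, N. Iwahori, R. Kilmoyer, \emph{Hecke
algebras and characters of parabolic type of finite groups with $(B,N)$-pairs},
Publ. Math. IH\'ES 40 (1971).

\bibitem[DG17]{DG17} F. Digne, T. Gobet, \emph{Dual braid monoids, Mikado braids
and positivity in Hecke algebras}, Math. Z. 285 (2017), arXiv:1508.06817.

\bibitem[Du96]{Du96} J. Du, \emph{Cells in certain sets of matrices}, T\^ohoku
Math. J. 48 (1996), 417--427.

\bibitem[EW14]{EW14} B. Elias, G. Williamson, \emph{The Hodge theory of Soergel
bimodules}, Ann. of Math. 180 (2014).

\bibitem[FJMN18]{FJMN18} T. Folz-Donahue, S. G. Jackson, T. Milev, A. G. No\"el,
\emph{Tau signatures and characters of Weyl groups}, arXiv:1810.05556.

\bibitem[Gec06]{Gec06} M. Geck, \emph{Kazhdan--Lusztig cells and the Murphy
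basis}, Proc. London Math. Soc. 93 (2006), arXiv:math/0504217.

\bibitem[Gob17]{Gob17} T. Gobet, \emph{Twisted filtrations of Soergel bimodules
and linear Rouquier complexes}, J. Algebra 484 (2017), arXiv:1601.00339.

\bibitem[Gre80]{Gre80} J. A. Green, \emph{Polynomial representations of $GL_n$},
Lecture Notes in Mathematics 830, Springer (1980).

\bibitem[GP26]{GP26} J. Guilhot, L. Poulain d'Andecy, \emph{Kazhdan--Lusztig
bases of parabolic Hecke algebras and applications to Schur--Weyl duality},
arXiv:2602.20861.

\bibitem[Jim86]{Jim86} M. Jimbo, \emph{A $q$-analogue of $U(gl(N+1))$, Hecke
algebra, and the Yang--Baxter equation}, Lett. Math. Phys. 11 (1986).

\bibitem[KL79]{KL79} D. Kazhdan, G. Lusztig, \emph{Representations of Coxeter
groups and Hecke algebras}, Invent. Math. 53 (1979).

\bibitem[Lus03]{Lus03} G. Lusztig, \emph{Hecke algebras with unequal parameters},
CRM Monograph Series 18, Amer. Math. Soc. (2003).

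\bibitem[Nor79]{Nor79} P. N. Norton, \emph{$0$-Hecke algebras}, J. Austral. Math.
Soc. Ser. A 27 (1979).

\bibitem[RSS12]{RSS12} K. N. Raghavan, P. Samuel, K. V. Subrahmanyam, \emph{RSK
bases and Kazhdan--Lusztig cells}, Ann. Inst. Fourier 62 (2012), 525--569.

\bibitem[Roi97]{Roi97} Y. Roichman, \emph{A recursive rule for Kazhdan--Lusztig
characters}, Adv. Math. 129 (1997).

\bibitem[Sta99]{Sta99} R. P. Stanley, \emph{Enumerative combinatorics}, Vol. 2,
Cambridge University Press (1999).

\bibitem[Zha05]{Zha05} H. Zhang, \emph{On dual canonical bases},
arXiv:math/0510288.

\end{thebibliography}
\end{document}
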